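\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hmeas}{h_{\rm meas}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The entropy spectrum of geodesic flows]{Flexibility of topological entropy for geodesic flows\\ in higher dimensions}
\author{Claude}
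\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which numbers occur as the topological entropy of a Riemannian geodesic flow on a given closed manifold of volume one: every number above the minimal entropy occurs. In particular, on a negatively curved locally symmetric manifold the inequality of Besson, Courtois and Gallot is the only constraint.

The result is local. In dimension at least three, every metric is a $C^1$-limit of metrics with the same volume and with any prescribed larger entropy. The main tool is an upper bound for the entropy of perturbations that are concentrated along a closed geodesic and are small in $C^1$ but not in $C^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $M$ be a closed connected manifold of dimension $n\geq2$. All metrics in this paper are $C^\infty$, and $\htop(g)$ denotes the topological entropy of the geodesic flow of $g$.

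\emph{The entropy spectrum.} Entropy and volume both change under scaling, so we fix the volume and put
\[
\Spec(M)=\{\htop(g)\mid \vol(M,g)=1\},\qquad h(M)=\inf\Spec(M).
\]
The number $h(M)$ is the minimal entropy of $M$. For surfaces of higher genus it was computed by Katok \cite{Ka82}. If $n\geq3$ and $M$ carries a negatively curved locally symmetric metric, then this metric realizes $h(M)$, by Besson--Courtois--Gallot \cite{BCG} and Manning's comparison with the volume entropy \cite{Ma79}. Paternain and Petean \cite{PP} proved that $h(M)=0$ if $M$ has a $\mathcal T$-structure. At the other end, $\Spec(M)$ is always unbounded \cite{Ma81}, and Alves, Dahinden, Meiwes and Merlin \cite{ADMM} showed that large entropy is even $C^0$-dense.

\emph{Flexibility.} Katok's flexibility program asks whether a dynamical invariant takes all values that the known inequalities allow; see \cite{EK}. For topological entropy the question reads as follows.

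\begin{question}\label{q:main}
Does $\Spec(M)$ contain every number larger than $h(M)$?
\end{question}

For surfaces the answer is yes, because $\htop$ is then continuous in the $C^\infty$ topology \cite{Ka80,Ne}. In higher dimensions only upper semi-continuity is available \cite{Yo,Ne}. The entropy might jump along a path of metrics, and the intermediate value theorem does not apply. Uniform hyperbolicity restores continuity, but it covers only the values reached by deformations through Anosov metrics, and many manifolds have no such metric.

\subsection{Results, strategy and layout of the paper}

We answer Question~\ref{q:main} on every closed manifold, as a consequence of the following local statement.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$, and let $a>\htop(g)$. Every $C^1$-neighborhood of $g$ contains a metric $g'$ with
\[
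\vol(M,g')=\vol(M,g)\qquad\text{and}\qquad \htop(g')=a.
\]
\end{theorem}

\begin{corollary}\label{cor:spectrum}
For every closed connected manifold of dimension at least two, $\Spec(M)$ is equal to $(h(M),\infty)$ or to $[h(M),\infty)$.
\end{corollary}

Thus $\Spec(M)=[0,\infty)$ for spheres and tori, and every positive number occurs on a manifold with a $\mathcal T$-structure.

\begin{corollary}\label{cor:symmetric}
Let $(M,g_0)$ be a closed negatively curved locally symmetric manifold of dimension at least three and volume one. Then $\Spec(M)=[\htop(g_0),\infty)$, and each of these values is attained in every $C^1$-neighborhood of $g_0$.
\end{corollary}

\begin{remark}
The case $g=g_0$ shows that Theorem~\ref{thm:main} is sharp in two respects. Values below $\htop(g)$ need not occur at all. Moreover $C^1$ cannot be replaced by $C^2$, since a curvature bound gives an entropy bound.
\end{remark}

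The proof does not use any continuity of entropy along a path. We put a potential well into a thin tube around a closed geodesic. A conserved quantity confines some geodesics to the well, and we can compute their entropy. If all other geodesics have smaller entropy, then we know the entropy of the whole flow exactly. The volume is corrected elsewhere.

The difficulty lies with these other geodesics. The perturbation changes the curvature by a definite amount, so Yomdin's semi-continuity theorem does not apply, and a geodesic may cross the tube with positive frequency. The following result, stated precisely in Theorem~\ref{thm:thin}, says that such crossings create no entropy in the limit.

\begin{theorem}\label{thm:informal}
Perturb $g$ by a term $\rho^2Q(t,x/\rho)$ in a tube of radius $\rho$ around a simple closed geodesic. As $\rho\to0$, the upper limit of the entropy is at most the larger of $\htop(g)$ and the entropy of an explicit Newtonian system on the normal bundle of the geodesic.
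\end{theorem}

In Section~\ref{sec:thin} we split this theorem into an estimate at a fixed scale, proved in Section~\ref{sec:macro}, and an estimate below that scale, proved in Section~\ref{sec:tail}. In Section~\ref{sec:flat} we use it to make a metric flat near a closed geodesic. In Section~\ref{sec:well} we build the well and prove Theorem~\ref{thm:main} and its corollaries. Appendix~\ref{app} contains the reparametrization lemmas.

\subsection{Related developments}

For negatively curved surfaces, Erchenko and Katok \cite{EK} realized all admissible pairs of topological and Liouville entropies. The range of the normalized entropy of Reeb and Finsler flows is studied in \cite{AASS}. Gong \cite[Conjecture 1.13]{Go} conjectures that, in the situation of Corollary~\ref{cor:symmetric}, all values above the minimum are attained by \emph{negatively curved} metrics. Our corollary gives all these values, but our metrics have some positive curvature, so we do not prove that conjecture. We also do not compute $h(M)$ in any new case.

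Raising the entropy by inserting a small copy of a chaotic model is the method of \cite{Ma81,ADMM}; those constructions give lower bounds. Changing the curvature along a submanifold by a $C^1$-small deformation, as in Section~\ref{sec:flat}, is familiar from Gromov's local flexibility lemma, see \cite{BH}. What we add in both cases is the upper bound for the entropy. Its division into two scales follows Bowen \cite{Bo72} and Buzzi \cite{Buz}, and it rests on the work of Yomdin and Gromov \cite{Yo,Gr}.

\subsection{Setup and definitions}

From now on $n\geq3$, and we put $m=n-1$ and $l=2n-1$. Let $P$ be the $l$-dimensional manifold of rays in $T^*M$. We view the geodesic flow of $g$ as the flow on $P$ induced by the Hamiltonian $|\cdot|_g$, so that all geodesic flows live on the same space. We write $g^{-1}$ for the dual metric. Recall that $\htop(\lambda^2g)=\htop(g)/\lambda$.

\subsubsection*{Entropies}
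Let $\varphi$ be a flow on a compact metric space and $Z$ a compact invariant set. The Bowen metrics are $d_T(q,q')=\max_{0\leq t\leq T}d(\varphi^tq,\varphi^tq')$. We denote by $h(\varphi|Z,\delta)$ the upper exponential growth rate in $T$ of the least number of sets of $d_T$-diameter at most $\delta$ that cover $Z$. Then $\htop(\varphi|Z)=\sup_\delta h(\varphi|Z,\delta)$.

For an invariant set $Z$ that need not be compact, $\hmeas(Z)$ is the supremum of the entropies of the invariant Borel probability measures on $Z$, and is $0$ if there are none. For compact $Z$ it equals the topological entropy, by the variational principle.

\subsubsection*{Tube coordinates}
Let $\gamma$ be a simple closed geodesic of length $\ell$. Fermi coordinates identify a neighborhood of $\gamma$ with a neighborhood of $\{x=0\}$ in
\[
(\R\times\R^m)/\bigl((t+\ell,x)\sim(t,Ax)\bigr),
\]
where $A\in O(m)$ is the holonomy. If $(p_t,p)$ are the momenta, then
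\begin{equation}\label{eq:normal}
g^{-1}=p_t^2+|p|^2+S,
\end{equation}
where $S$ is a quadratic form in $(p_t,p)$ with coefficients $O(|x|^2)$. We call any such coordinates in which \eqref{eq:normal} holds \emph{tube coordinates}. We write the coefficient of $p_t^2$ in $S$ as $\langle R(t)x,x\rangle+O(|x|^3)$, with $R(t)$ symmetric.

The two orientations of $\gamma$ give periodic orbits $\gamma^\pm\subset P$. Near each of them we use the coordinates $(t,z)$, where $z=(x,p/|p_t|)\in\R^{2m}$.

\subsection*{A preliminary lemma on linear maps}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item The action of $L\in GL(d,\R)$ on the sphere of rays has zero topological entropy.
\item Let $\mathcal L\subset GL(d,\R)$ be compact and $\eta>0$. There is $\kappa>0$ with the following property. If $F:\R^d\to\R^d$ is such that $F-L$ is $\kappa$-Lipschitz for some $L\in\mathcal L$, then every $F$-invariant probability measure has entropy at most $\eta$.
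\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\mu>0$ let $E_\mu$ be the real subspace spanned by the complex eigenvectors whose eigenvalues have modulus $\mu$. By the Jordan normal form, every forward orbit of rays approaches the sphere of one $E_\mu$. These spheres therefore carry all invariant measures, and $L$ is conjugate to an isometry on each of them.

(2) By compactness we may fix $L$. Split $\R^d=E^u\oplus E^c\oplus E^s$ according to whether the eigenvalues have modulus $>1$, $=1$ or $<1$. Choose norms on $E^u$ and $E^s$ in which $L^{-1}$ and $L$, respectively, contract by a factor $\lambda<1$. Take $b>0$ with $1+3b<1/\lambda$, and a norm on $E^c$ with $\|L^{\pm1}\|\leq1+b$. On $\R^d$ use the maximum of the three norms. For small $\kappa$ the map $F$ is invertible, and $F^{\pm1}-L^{\pm1}$ are $b$-Lipschitz.

Let $\Delta\neq0$ be the difference of two points. If $|\Delta|=|\Delta^u|$, this equality persists under forward iteration and $|\Delta|$ grows exponentially. If $|\Delta|=|\Delta^s|$, the same happens backwards. Let $\nu$ be an invariant probability measure. Poincar\'e recurrence for $\nu\times\nu$ gives $|\Delta|=|\Delta^c|$ for almost all pairs, and hence for all pairs in the support of $\nu$. So $F$ is $(1+2b)$-Lipschitz on this support. A bounded part of it is then covered by $O((1+2b)^{dk})$ Bowen balls of length $k$ and any fixed radius. Katok's entropy formula \cite{Ka80}, applied in the one-point compactification to ergodic $\nu$, gives $h_\nu(F)\leq d\log(1+2b)$. This is at most $\eta$ for small $b$.
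\end{proof}

\section{Thin perturbations along a closed geodesic}\label{sec:thin}

\subsection{The model and the statement}

Fix $g$, a simple closed geodesic $\gamma$, and tube coordinates.

\begin{definition}
A \emph{thin perturbation} of $g$ along $\gamma$ is a sequence of metrics $g_j$ with
\[
g_j^{-1}=\bar g_j^{-1}+\rho_j^2\,Q_j(t,x/\rho_j),\qquad \rho_j\to0,
\]
whose terms satisfy the following conditions.
\begin{itemize}
\item The metrics $\bar g_j$ converge to $g$ in $C^\infty$ and equal $g$ on a fixed neighborhood of $\gamma$.
\item The $Q_j(t,y)$ are quadratic forms in $(p_t,p)$, compatible with the holonomy. They vanish for $|y|\geq1$ and converge in $C^\infty$ to a form $Q$.
\end{itemize}
Let $2V(t,y)$ be the coefficient of $p_t^2$ in $Q$. The \emph{model} is the flow
\begin{equation}\label{eq:model}
\dot t=\pm1,\qquad \ddot y=-R(t)y-\nabla_yV(t,y)
\end{equation}
on the space $\Ncal$ of triples $(t,y,\dot y)$, taken modulo the holonomy. It has one component for each sign.
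\hfill$\triangle$
\end{definition}

Note that $g_j\to g$ in $C^1$. Let $X_j$ and $\bar X_j$ generate the geodesic flows $\varphi_j$ and $\bar\varphi_j$ of $g_j$ and $\bar g_j$. Put $z=\rho_j(y,v)$. For bounded $(y,v)$ we have
\[
g_j^{-1}/p_t^2=1+\rho_j^2\bigl(|v|^2+\langle R(t)y,y\rangle+2V(t,y)+o(1)\bigr),
\]
where the error tends to zero with all derivatives. Hamilton's equations then show that, in the coordinates $(t,z/\rho_j)$, the fields $X_j$ converge to the model uniformly on compact sets.

\begin{theorem}\label{thm:thin}
Let $g_j$ be a thin perturbation of $g$. Let $O\subset\Ncal$ be a bounded open invariant set, possibly empty. Let $Z_j\subset P$ be compact $\varphi_j$-invariant sets that contain no point with $(t,z/\rho_j)\in O$. Then
\[
\limsup_{j\to\infty}\htop(\varphi_j|Z_j)\leq h_*:=\max\{\htop(g),\hmeas(\Ncal\setminus O)\}.
\]
\end{theorem}

\subsection{Adapted metrics}

Fix a function $\varrho$ on $P$ that equals $|z|$ near $\gamma^\pm$ and is smooth and positive off $\gamma^\pm$. Define
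\[
s_j=\sqrt{\rho_j^2+\varrho^2},\qquad \eps_j=\rho_j/s_j\in(0,1].
\]
Let $G_j$ be the metric on $P$ obtained by joining $dt^2+s_j^{-2}|dz|^2$ near $\gamma^\pm$ to a fixed metric, with a fixed cutoff function. All distances in $P$ now refer to $G_j$. A bound is \emph{uniform} if it depends neither on $j$ nor on the base point.

Around a point $q$ near $\gamma^\pm$, look at the coordinates $(t,z/s_j(q))$ on a ball of fixed small radius. There $G_j$ is uniformly equivalent to the Euclidean metric, and $G_j$, $\log(s_j/s_j(q))$ and $\bar X_j$ have uniformly bounded derivatives of every order. For $\bar X_j$ this holds because its $z$-component vanishes at $z=0$. Hence the exponential charts of $G_j$ have a uniform radius, and in them the transition maps and $\bar X_j$ have uniformly bounded derivatives.

The Hamiltonians of $g_j$ and $\bar g_j$ differ by $\rho_j^2$ times a smooth function of the point and of $x/\rho_j$. Differentiating once costs a factor $\rho_j^{-1}$. So in the exponential chart at $q$, with $\eps=\eps_j(q)$ and $\hat x=x/s_j(q)$, we have
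\begin{equation}\label{eq:field}
X_j(w)=\bar X_j(w)+\eps\,Y\bigl(w,\hat x(w)/\eps\bigr).
\end{equation}
Here $Y(w,y)$ vanishes for $|y|\geq1$, and $Y$ and $\hat x$ have uniformly bounded derivatives. If the chart misses the tube $|x|\leq\rho_j$, the last term is absent. In particular $X_j$ and $DX_j$ are uniformly bounded, and $\|d^kX_j\|\leq C_k\eps^{1-k}$ for $k\geq1$. Rescaling the chart by $\eps$ shows that the flow of $X_j$ for a bounded time satisfies the same estimates.

Theorem~\ref{thm:thin} follows at once from the next two propositions.

\begin{proposition}\label{prop:macro}
For every $\delta>0$ we have $\limsup_j h(\varphi_j|Z_j,\delta)\leq h_*$.
\end{proposition}

\begin{proposition}\label{prop:tail}
For every $\eta>0$ there is $\delta>0$ such that, for all large $j$,
\[
\htop(\varphi_j|Z_j)\leq h(\varphi_j|Z_j,\delta)+\eta.
\]
\end{proposition}

\section{Entropy at a fixed scale}\label{sec:macro}

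\begin{proof}[Proof of Proposition~\ref{prop:macro}]
\

{\bf Step 1: A limit system.}
Blow up $\gamma^\pm$ in $P$, replacing each point $(t,0)$ by the sphere of rays in the variable $z$. The geodesic flow of $g$ extends continuously. On the boundary it acts by the Jacobi equation $\ddot y=-R(t)y$. Compactify $\Ncal$ by the rays in the variable $(y,\dot y)$. Since $\nabla_yV$ is bounded, the model extends continuously, with the same boundary flow. Gluing the two boundaries gives a continuous flow $\psi$ on a compact metrizable space $\Omega$.

An ergodic measure on $\Omega\setminus O$ is carried by $P\setminus\gamma^\pm$, by $\Ncal\setminus O$, or by the common boundary. In the last case its entropy is zero, by Lemma~\ref{lem:linear}(1). Thus $\htop(\psi|\Omega\setminus O)\leq h_*$.

{\bf Step 2: Comparison with $\varphi_j$.}
Define $\pi_j:P\to\Omega$ by $\pi_j(q)=(t,z/\rho_j)\in\Ncal$ if $\varrho(q)\leq\sqrt{\rho_j}$, and by $\pi_j(q)=q$ otherwise. Then $\pi_j(Z_j)\subset\Omega\setminus O$.

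Let $\kappa(\omega,t)$ be the increment along the $\psi$-orbit of $\omega$, in time $t$, of $\log\varrho$ on $P\setminus\gamma^\pm$ and of $\frac12\log(1+|y|^2+|\dot y|^2)$ on $\Ncal$. It extends continuously to the common boundary, where it is the logarithmic growth of the corresponding solution of the Jacobi equation. We claim the following.
\begin{enumerate}
\item[(a)] $d(\pi_j\varphi_j^tq,\psi^t\pi_jq)\to0$, uniformly in $q$ and in bounded $t$.
\item[(b)] $\log s_j(\varphi_j^tq)-\log s_j(q)-\kappa(\pi_jq,t)\to0$, with the same uniformity.
\item[(c)] There is $\beta>0$ such that, for large $j$, the inequalities $d(\pi_jq,\pi_jq')\leq\beta$ and $|\log s_j(q)-\log s_j(q')|\leq\beta$ imply that $q$ and $q'$ are $\delta$-close for $G_j$.
\end{enumerate}
By compactness it suffices to check these along sequences $q_j$ with $\pi_jq_j\to\omega$. There are three cases.

If $\omega\in P\setminus\gamma^\pm$, then $X_j$ converges uniformly to the geodesic field of $g$, and $s_j$, $G_j$ converge locally uniformly off $\gamma^\pm$. If $\omega\in\Ncal$, use the coordinates $(t,z/\rho_j)$, in which $X_j$ converges to the model. If $\omega$ is on the common boundary, then $\varrho(q_j)\to0$ and $\eps_j(q_j)\to0$. In the coordinates $(t,z/\varrho(q_j))$ the field $X_j$ then converges on compact sets to the Jacobi equation, by \eqref{eq:field}.

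In each case the limit field is smooth, so the flows converge, which gives (a) and (b). Statement (c) is clear in the first two cases. In the third, a point is determined up to a small $G_j$-distance by approximate values of $t$, $z/|z|$ and $\log s_j$.

{\bf Step 3: Counting.}
Fix an integer $N$. Choose $\alpha\in(0,\beta)$ so that $d(\omega,\omega')\leq\alpha$ implies $|\kappa(\omega,t)-\kappa(\omega',t)|\leq\beta/4$ for $0\leq t\leq N$. Choose a multiple $T$ of $N$ and a partition of $\Omega\setminus O$ into at most $e^{(h_*+1/N)T}$ sets of $d_T$-diameter at most $\alpha/2$. To $q\in Z_j$ assign two sequences, indexed by $k\geq 0$: the members of the partition containing $\pi_j\varphi_j^{kT}q$, and the integers
\[
\bigl\lfloor 4\beta^{-1}\log s_j(\varphi_j^{kN}q)\bigr\rfloor .
\]

Let $j$ be large. If two orbits have the same first sequence, their images under $\pi_j$ stay $\alpha$-close, by (a). By (b), their increments of $\log s_j$ over times at most $N$ differ by at most $\beta/3$. So, given the first sequence, each integer in the second leaves at most four choices for the next one. If both sequences agree, the values of $\log s_j$ stay $\beta$-close, and by (c) the orbits stay $\delta$-close. Therefore
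\[
h(\varphi_j|Z_j,\delta)\leq h_*+\frac{1+\log4}{N}
\]
for large $j$. Since $N$ was arbitrary, the proposition follows.
\end{proof}

\section{Entropy below a fixed scale}\label{sec:tail}

Where $\eps_j$ is bounded from below, $\varphi_j$ has bounded derivatives and Yomdin's argument applies. Where $\eps=\eps_j$ is small, a crossing of the tube moves an orbit by $O(\eps^2)$, and this displacement varies on the scale $\eps$. For a time of order $\log(1/\eps)$ the crossings hardly influence one another. We will treat all crossings in such a time interval at once.

\subsection{The effect of one crossing}

\begin{lemma}\label{lem:kick}
There are uniform constants $\tau,\delta_1,\eps_*,B>0$ with the following property. If $\eps=\eps_j(q)\leq\eps_*$, then in the chart at $q$, for $|w|\leq\delta_1$,
\begin{equation}\label{eq:kick}
\varphi_j^\tau(w)=\bar\varphi_j^\tau(w)+\eps^2F\bigl(w,\beta(w)/\eps\bigr).
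\end{equation}
Here $\beta$ takes values in $\R^{m+1}$, the maps $\beta$ and $F$ are uniformly bounded together with their derivatives of each order, and $\partial F(w,y)/\partial y_\nu=0$ whenever $|y_\nu|\geq B$.
\end{lemma}

\begin{proof}
For small $\tau$ and $\delta_1$, the orbits in question stay in a ball around $q$ of small uniform radius. If this ball misses the tube, take $F=0$. Otherwise there is a zero of $\hat x$ within $O(\eps)$ of the ball, because $\hat x$ is a submersion with uniform bounds.

At this zero, $|d\hat x(\bar X_j)|$ is uniformly bounded from below. Away from $\gamma^\pm$ this follows from compactness. Near $\gamma^\pm$ we have $|\dot x|=\varrho/\sqrt{1+\varrho^2}$ at $x=0$, and $\varrho$ is comparable to $s_j(q)$ because $\eps$ is small.

So there are flow box coordinates $(\lambda,b,\zeta)$, with $b\in\R^{m-1}$ and with uniform bounds, in which $\bar X_j=\partial_\lambda$ and $\{\hat x=0\}=\{\lambda=0,b=0\}$. Then $\hat x=L(w)(\lambda,b)$ for a smooth invertible matrix $L(w)$, and \eqref{eq:field} becomes
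\[
X_j=\partial_\lambda+\eps\,Y'(w,\lambda/\eps,b/\eps).
\]
The field $Y'$ vanishes as soon as one component of $(\lambda,b)/\eps$ has absolute value at least some uniform $B'$.

Use $\mu=\lambda/\eps$ as the parameter along an orbit. The $\mu$-derivatives of $b$, of $\zeta$, and of the elapsed time minus $\lambda$ are $\eps^2$ times functions of $(\mu,b/\eps,\zeta)$ with uniformly bounded derivatives. These functions vanish if $|\mu|\geq B'$ or some $|b_\nu/\eps|\geq B'$. For an orbit starting at $(\lambda_0,b_0,\zeta_0)$, the increments of the three quantities between $\mu_0=\lambda_0/\eps$ and $\mu_1$ therefore have the form
\[
\eps^2\Phi(\mu_0,\mu_1,b_0/\eps,\zeta_0).
\]
The map $\Phi$ has uniformly bounded derivatives. It is locally constant in $\mu_0$ and in $\mu_1$ outside $[-B',B']$, and it vanishes if some $|b_{0,\nu}/\eps|\geq B'$.

Let $\Phi_0$ be the time component of $\Phi$. The value of $\mu_1$ at time $\tau$ solves
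\[
\mu_1+\eps\,\Phi_0(\mu_0,\mu_1,b_0/\eps,\zeta_0)=(\lambda_0+\tau)/\eps .
\]
For small $\eps$ the implicit function theorem gives \eqref{eq:kick} in the flow box coordinates, with $\beta=(\lambda,\lambda+\tau,b)$ and $B=B'+1$. The form of \eqref{eq:kick} is preserved by coordinate changes with uniform bounds, by Taylor's formula.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}

We use the cube $I=[0,1]^l$, the norms $|\cdot|_r$ and $\|\cdot\|_r$, and the reparametrizations defined in Appendix~\ref{app}.

{\bf Step 1: Reduction to blocks.}
Fix $j$ and an orbit $q_i=\varphi_j^{i\tau}(q)$. Write $\epsilon_i=\eps_j(q_i)$. Let $f_i$ and $\bar f_i$ be $\varphi_j^\tau$ and $\bar\varphi_j^\tau$, read in the charts at $q_i$ and $q_{i+1}$; we use $\bar f_i$ only when $\epsilon_i\leq\eps_*$. There is a uniform $\Lambda\geq2$ with
\[
\|Df_i\|,\ \|D\bar f_i\|\leq\Lambda,\qquad \Lambda^{-1}\leq\epsilon_{i+1}/\epsilon_i\leq\Lambda .
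\]
If $\epsilon_i\leq\eps_*$, then $f_i=\bar f_i+\epsilon_i^2F_i(\,\cdot\,,\beta_i/\epsilon_i)$ as in Lemma~\ref{lem:kick}.

Put $\eta'=\eta\tau$. Choose $r$ with $41\,l\log(2\Lambda)/r<\eta'/3$. Then choose $N$ with $(\log C_r)/N<\eta'/3$, where $C_r$ comes from Lemma~\ref{lem:step}. Finally let $\epsilon_\circ$ be sufficiently small in terms of $r$ and $N$, and put
\[
\delta=\epsilon_\circ^{5/4}.
\]
Below, $C$ denotes uniform constants that may depend on $r$ and $N$, but not on $\epsilon_\circ$.

A \emph{cell} is a map $\sigma:I\to\R^l$ with $|\sigma|_r\leq\delta$ whose image meets the closed ball of radius $2\delta$. We divide time into consecutive blocks. The block starting at $i$ has length $T=N$ if $\epsilon_i>\epsilon_\circ$. Otherwise its length is the largest multiple $T$ of $N$ with
\begin{equation}\label{eq:T}
(2\Lambda)^T\leq\epsilon_i^{-1/10}.
\end{equation}
For fixed $j$ the lengths are bounded. We will prove the following.

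\smallskip
\noindent\emph{Claim. For each cell $\sigma$ at the start of a block of length $T$ there are at most $e^{\eta'T}$ pairs $(\theta,\sigma')$, where $\theta$ is a reparametrization and $\sigma'$ is a cell, with this property. If the orbit of $\sigma(u)$ under the maps $f_i$ stays in the ball of radius $\delta$ throughout the block, then for one of the pairs and some $u'\in I$ we have $u=\theta(u')$, and $\sigma'(u')$ is the position of the orbit at the end of the block.}
\smallskip

Assume the claim. Cover the initial ball of radius $\delta$ by boundedly many cells, and apply the claim to all complete blocks up to time $k$. The orbits that stay $\delta$-close to $q_0,\dots,q_k$ fall into at most $Ce^{\eta'k}$ families. In each family, the positions at the ends of all blocks are $\delta$-Lipschitz functions of the last parameter $u'$, because reparametrizations are $1$-Lipschitz.

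Given $\delta'>0$, subdivide $I$ into a number of cubes that depends on $j$ and $\delta'$ but not on $k$ or $q$. This covers every set of $d_{k\tau}$-diameter at most $\delta$ by at most $C(j,\delta')e^{\eta'k}$ sets of $d_{k\tau}$-diameter at most $\delta'$. Hence $h(\varphi_j|Z_j,\delta')\leq h(\varphi_j|Z_j,\delta)+\eta$ for all $\delta'$, as required.

To prove the claim we number the block from $0$ to $T$.

{\bf Step 2: Blocks with $\epsilon_0>\epsilon_\circ$.}
The map $f=f_{N-1}\circ\dots\circ f_0$ fixes the origin and satisfies $\|Df\|\leq\Lambda^N$ and $\|d^kf\|\leq C\epsilon_\circ^{1-k}$. For $2\leq k\leq r$ we get $\delta^{k-1}\|d^kf\|\leq C\epsilon_\circ^{1/4}\leq1$. Lemma~\ref{lem:step} gives at most $C_r\Lambda^{Nl/r}\leq e^{\eta'N}$ pairs.

{\bf Step 3: Blocks with $\epsilon:=\epsilon_0\leq\epsilon_\circ$; the unperturbed orbits.}
By \eqref{eq:T} we have $\epsilon^{11/10}\leq\epsilon_k\leq\epsilon^{9/10}\leq\eps_*$ throughout the block. So Lemma~\ref{lem:kick} applies at every step. The orbits of a point under the $f_k$ and under the $\bar f_k$ differ by at most
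\[
C\epsilon^{9/5}\Lambda^T\leq\epsilon^{3/2}\leq\delta .
\]
For the parameters $u$ in the claim, the unperturbed orbit therefore stays in the ball of radius $2\delta$.

The $\bar f_k$ have uniformly bounded derivatives. Apply Lemma~\ref{lem:step} successively to their compositions in groups of $N$. This covers the relevant parameters by at most
\begin{equation}\label{eq:count1}
\bigl(C_r\Lambda^{Nl/r}\bigr)^{T/N}
\end{equation}
reparametrizations $\theta$, for each of which
\[
\bar\sigma_k:=\bar f_{k-1}\circ\dots\circ\bar f_0\circ\sigma\circ\theta
\quad\text{satisfies}\quad\|\bar\sigma_k\|_r\leq C\delta,\qquad 0\leq k\leq T.
\]
Further reparametrization preserves these bounds. We keep the notation $\bar\sigma_k$ after each such change.

{\bf Step 4: All crossings at once.}
Consider the $(m+1)T$ real functions
\[
v_{k,\nu}=\beta_{k,\nu}(\bar\sigma_k)/\epsilon_k,\qquad 0\leq k<T,\quad 1\leq\nu\leq m+1.
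\]
Their derivatives of order $r$ are at most $\epsilon^{-2}$. Subdividing $I$ into at most $C\epsilon^{-2l/r}$ cubes makes them at most $1$. Now apply Lemma~\ref{lem:many} with threshold $B+1$. It gives at most $CT^l$ reparametrizations, each with a label $+$, $-$ or $0$ for every pair $(k,\nu)$. The functions labelled $0$ satisfy $\|v_{k,\nu}\|_r\leq C$. Each relevant parameter is represented by some $u'$ at which $\pm v_{k,\nu}(u')\geq B+1$ for all pairs labelled $\pm$.

Fix one labelled reparametrization. Define maps $w_k:I\to\R^l$ by $w_0=\bar\sigma_0$ and
\[
w_{k+1}=\bar f_k(w_k)+\epsilon_k^2F_k(w_k,y_k),\qquad
y_{k,\nu}=\begin{cases}\beta_{k,\nu}(w_k)/\epsilon_k&\text{for the label }0,\\ \pm B&\text{for the label }\pm.\end{cases}
\]
We show by induction that $e_k=w_k-\bar\sigma_k$ satisfies $\|e_k\|_r\leq\epsilon^{3/2}$. If this holds up to $k$, then
\begin{equation}\label{eq:close}
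\|\beta_k(w_k)-\beta_k(\bar\sigma_k)\|_r/\epsilon_k\leq C\epsilon^{3/2-11/10}\leq1.
\end{equation}
Hence $\|y_k\|_r\leq C$ and $\|F_k(w_k,y_k)\|_r\leq C$. Moreover $\bar f_k(w_k)-\bar f_k(\bar\sigma_k)=A_ke_k$, where
\[
A_k=\int_0^1D\bar f_k(\bar\sigma_k+\lambda e_k)\,d\lambda,\qquad \|A_k\|_r\leq\Lambda+C\delta\leq2\Lambda .
\]
Note that the bound $2\Lambda$ does not depend on $r$. We obtain $\|e_{k+1}\|_r\leq2\Lambda\|e_k\|_r+C\epsilon^{9/5}$, and likewise at all earlier steps. So
\[
\|e_{k+1}\|_r\leq C(2\Lambda)^T\epsilon^{9/5}\leq C\epsilon^{17/10}\leq\epsilon^{3/2},
\]
which completes the induction.

At a representing parameter $u'$, estimate \eqref{eq:close} gives $\pm\beta_{k,\nu}(w_k)/\epsilon_k\geq B$ for the pairs labelled $\pm$. In this range $F_k$ does not depend on $y_\nu$. So $w_k(u')$ is the true orbit under the $f_k$. Finally $|w_T|_r\leq C\delta$, and a subdivision into $C$ cubes turns the relevant parts of $w_T$ into cells.

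{\bf Step 5: The count.}
For small $\epsilon_\circ$ we have $T\geq N$, and the maximality of $T$ gives $\epsilon^{-1/10}\leq(2\Lambda)^{2T}$. Together with \eqref{eq:count1}, the number of pairs is at most
\[
C_r^{T/N}\,\Lambda^{lT/r}\,(2\Lambda)^{40lT/r}\,CT^l\leq e^{2\eta'T/3}\,CT^l .
\]
As $\epsilon_\circ\to0$, the length $T$ tends to infinity uniformly. So this is at most $e^{\eta'T}$ once $\epsilon_\circ$ is small. This proves the claim and Proposition~\ref{prop:tail}, and with it Theorem~\ref{thm:thin}. \qed

\section{Flat tubes}\label{sec:flat}

\begin{proposition}\label{prop:flat}
Let $a>\htop(g)$. Every $C^1$-neighborhood of $g$ contains a metric $g^\flat$ with the volume of $g$ and with $\htop(g^\flat)<a$, such that an open subset of $(M,g^\flat)$ is isometric to the product of a circle and a Euclidean $m$-ball.
\end{proposition}

\begin{proof}
The first two steps are $C^\infty$-small perturbations. They keep the entropy below $a$, by upper semi-continuity \cite{Yo,Ne}.

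{\bf Step 1: A simple closed geodesic.}
By the Lyusternik--Fet theorem there is a prime closed geodesic. It has finitely many multiple points, and the branches through each of them have distinct tangent lines. Near these points, replace the branches by nearby geodesic segments that are pairwise disjoint. This is possible since $n\geq3$.

Join the new segments to the old curve along fixed arcs that contain no multiple points. The result is an embedded curve whose curvature vector is $C^\infty$-small and supported on these arcs. Choose a $C^\infty$-small function $u$, supported near the arcs, whose normal gradient along the curve equals the curvature vector. The curve is a geodesic $\gamma$ of $e^{2u}g$.

{\bf Step 2: Holonomy of finite order.}
In Fermi coordinates, add to the metric the term $2f(t)\langle Wx,dx\rangle\,dt$, cut off away from $\gamma$. Here $W$ is a small skew-symmetric matrix and $f$ is a bump function of integral one. Up to $O(|x|^2)$ the new metric is $dt^2+|dx+f(t)Wx\,dt|^2$. So $\gamma$ remains a geodesic, and its holonomy is multiplied by $\exp(\pm W)$. Elements of finite order are dense in $O(m)$, so we may assume that the holonomy $A$ has finite order. We call the resulting metric $g$ again.

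{\bf Step 3: Removing the curvature in small portions.}
Write $g^{-1}$ as in \eqref{eq:normal}. Let $\chi$ be a radial cutoff function on $\R^m$, equal to $1$ near $0$ and to $0$ for $|y|\geq1$. For an integer $K$ we construct metrics $g^{(0)}=g,g^{(1)},\dots,g^{(K)}$ such that, near $\gamma$,
\[
(g^{(k)})^{-1}=p_t^2+|p|^2+(1-k/K)S .
\]
We put
\[
(g^{(k+1)})^{-1}=(g^{(k)})^{-1}-K^{-1}\chi(x/\rho)\,S ,
\]
with a radius $\rho$ chosen after $g^{(k)}$. Since $\rho^{-2}S(t,\rho y)$ converges in $C^\infty$ on the unit ball as $\rho\to0$, this defines a thin perturbation of $g^{(k)}$. Its model is
\[
\ddot y=-(1-k/K)R(t)y+\tfrac1{2K}\nabla_y\bigl(\chi(y)\langle R(t)y,y\rangle\bigr).
\]

The return map of this model to $t=0$ differs by an $O(1/K)$-Lipschitz map from the return map of $\ddot y=-\lambda R(t)y$, where $\lambda=1-k/K$. These linear maps, for $\lambda\in[0,1]$, form a compact family. By Lemma~\ref{lem:linear}(2) we can fix $K$ in advance so that all $K$ models have $\hmeas(\Ncal)<a$.

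Theorem~\ref{thm:thin}, with $O=\emptyset$ and $Z_j=P$, now shows that $\htop(g^{(k)})<a$ implies $\htop(g^{(k+1)})<a$ for small $\rho$. Each of the $K$ steps can be made as $C^1$-small as we wish. The entropies can also be kept below a fixed $a'<a$, by running the argument with $a'$ in place of $a$.

{\bf Step 4: Conclusion.}
Near $\gamma$ the metric $g^{(K)}$ equals $dt^2+|dx|^2$. Choose a small $x_0\in\R^m$ with trivial stabilizer in the finite group generated by $A$. The line $x=x_0$ closes up to a simple closed geodesic with trivial holonomy, and it has a flat product neighborhood. Multiplying $g^{(K)}$ by a constant close to $1$ restores the original volume and keeps the entropy below $a$.
\end{proof}

\section{Prescribing the entropy}\label{sec:well}

\subsection{A well whose entropy is carried by confined orbits}

For a compactly supported potential $V$ on $\R^m$, consider the flow of $\ddot y=-\nabla V(y)$ and its energy $E=\frac12|\dot y|^2+V(y)$.

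\begin{lemma}\label{lem:well}
Let $m\geq2$ and $a>0$. There are a smooth potential $V$, supported in the unit ball, and a number $E_0<0$ such that
\[
\hmeas(\{E\geq E_0\})<a=\hmeas(\{E\leq E_0\}).
\]
\end{lemma}

\begin{proof}
Replacing $V(y)$ by $L^{-2}V(Ly)$ shrinks the support and gives a conjugate flow. Multiplying $V$ by a positive constant rescales time. It therefore suffices to find a compactly supported $V$ and $E_0<0$ for which the first entropy is smaller than the second. The second is finite, because $\{E\leq E_0\}$ is compact.

{\bf Step 1: A potential with positive entropy.}
Take a small planar disc with two disjoint closed discs removed, and let $e^{2u}|dy|^2$ be its complete hyperbolic metric. Its convex core is a compact pair of pants. The geodesics that stay in the core form a compact invariant set of positive entropy.

Extend $u$ from a neighborhood of the core to a function supported in the unit disc, and put $U=(1-e^{2u})/2$. By the Maupertuis principle, the trajectories of $U$ of energy $\frac12$ are reparametrized geodesics of $e^{2u}|dy|^2$. So $U$ has a compact invariant set of some entropy $h_0>0$ at this energy. If $m>2$, multiply $U$ by a cutoff function of the remaining variables that equals $1$ near $0$, keeping the support in the unit ball. The plane remains invariant.

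{\bf Step 2: Lowering it into a wide well.}
Let $\chi$ be a cutoff function equal to $1$ for $|y|\leq\frac12$ and to $0$ for $|y|\geq1$. Put
\[
V(y)=U(y)-D\chi(y/L),\qquad E_0=-D/2,
\]
where $D>1$ is fixed so large that $D-2U-\langle y,\nabla U\rangle\geq1$ everywhere. The number $L$ will be large, and the constants $C$ below do not depend on it. The invariant set of Step 1 now has energy $\frac12-D<E_0$. Hence $\hmeas(\{E\leq E_0\})\geq h_0$.

{\bf Step 3: The higher energies.}
Along each trajectory,
\begin{equation}\label{eq:virial}
\tfrac{d^2}{dt^2}\tfrac12|y|^2=2(E-V)-\langle y,\nabla V\rangle .
\end{equation}
Consider a recurrent trajectory with $E\geq E_0$ that is not a rest point. It stays in $|y|\leq L$, since the motion outside is rectilinear. Both $V$ and $\langle y,\nabla V\rangle$ are bounded independently of $L$. So \eqref{eq:virial} bounds its energy, and thus its speed, by $C$.

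On $|y|\leq L/2$ the right side of \eqref{eq:virial} is at least $1$. Therefore each passage through the unit ball lasts at most time $2$, and between two passages the trajectory reaches $|y|=L/2$. This takes time at least $L/C$.

Measure solutions $\xi$ of the linearized equation by $|\xi|+L|\dot\xi|$. Outside the unit ball the Hessian of $V$ is at most $C/L^2$, so this norm grows at rate at most $C/L$. During one passage it grows by a factor of at most $CL$. All Lyapunov exponents are thus at most $C(\log L)/L$. Ruelle's inequality \cite{Ru} gives
\[
\hmeas(\{E\geq E_0\})\leq C(\log L)/L,
\]
which is less than $h_0$ for large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:flat} we may assume that $g^{-1}=p_t^2+|p|^2$ on a tube with trivial holonomy, and still $\htop(g)<a$. Take $V$ and $E_0$ from Lemma~\ref{lem:well}. Choose a nonzero smooth function $f\geq0$ supported away from the tube. For small $v$ and $\rho$ define
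\[
g_{v,\rho}^{-1}=(e^{vf}g)^{-1}+2\rho^2V(x/\rho)\,p_t^2 .
\]

{\bf Step 1: The confined geodesics.}
In the tube $p_t$ is conserved. For $p_t\neq0$ put $y=x/\rho$ and $w=p/(\rho|p_t|)$. Unit speed geodesics satisfy
\[
\dot y=|p_t|\,w,\qquad \dot w=-|p_t|\,\nabla V(y),\qquad p_t^2(1+2\rho^2E)=1,
\]
where $E=\frac12|w|^2+V(y)$. So $E$ is conserved in the tube. Since $E_0<0$, an orbit with $E\leq E_0$ never leaves the support of $V$. Thus
\[
K_\rho=\{E\leq E_0\}\qquad\text{and}\qquad O_\rho=\{E<E_0\}
\]
are invariant subsets of $P$, the first compact and the second open. Both signs of $p_t$ are included.

The flow on $K_\rho$ does not depend on $v$. It commutes with the circle action by translations in $t$, so its entropy $H_\rho$ equals that of the quotient flow \cite{Bo71}. On each energy level the quotient is the flow of Lemma~\ref{lem:well}, run at the constant speed $(1+2\rho^2E)^{-1/2}$. This speed tends to $1$ uniformly. By the variational principle,
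\[
H_\rho\to a\qquad\text{as }\rho\to0 .
\]

{\bf Step 2: The volume.}
Let $\rho_j\to0$. We have $\vol(g_{v,\rho_j})=\vol(e^{vf}g)+o(1)$, where the error does not depend on $v$, and $\vol(e^{vf}g)$ is continuous and strictly increasing in $v$. So for large $j$ there are $v_j\to0$ with
\begin{equation}\label{eq:volume}
(H_{\rho_j}/a)^n\,\vol(g_{v_j,\rho_j})=\vol(g).
\end{equation}

{\bf Step 3: The remaining geodesics.}
The sequence $g_j=g_{v_j,\rho_j}$ is a thin perturbation of $g$. On each component, its model is the product of the flow of Lemma~\ref{lem:well} with a rotation of the circle. Apply Theorem~\ref{thm:thin} with $O=\{E<E_0\}$ and $Z_j=P\setminus O_{\rho_j}$. It gives
\[
\limsup_j\htop(\varphi_j|Z_j)\leq\max\{\htop(g),\hmeas(\{E\geq E_0\})\}<a .
\]
Since $P=K_{\rho_j}\cup Z_j$, it follows that $\htop(g_j)=H_{\rho_j}$ for large $j$.

The metrics $g_j'=(H_{\rho_j}/a)^2g_j$ therefore have entropy exactly $a$. By \eqref{eq:volume} they have the volume of $g$, and they converge to $g$ in $C^1$. \qed

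\begin{proof}[Proof of Corollaries~\ref{cor:spectrum} and~\ref{cor:symmetric}]
Let $a>h(M)$, and choose a metric of volume one with entropy less than $a$. If $n\geq3$, Theorem~\ref{thm:main} gives $a\in\Spec(M)$. If $n=2$, the entropy is continuous on the connected space of metrics of area one \cite{Ka80,Ne} and is unbounded there \cite{Ma81,ADMM}, which gives the same conclusion.

For Corollary~\ref{cor:symmetric}, we have $h(M)=\htop(g_0)$ by \cite{BCG,Ma79}. Apply Theorem~\ref{thm:main} to $g_0$.
\end{proof}

\appendix

\section{Reparametrization lemmas}\label{app}

For a $C^r$ map $f$ on $I=[0,1]^l$ put
\[
|f|_r=\sum_{k=1}^r\frac{\sup\|d^kf\|}{k!},\qquad \|f\|_r=\sup|f|+|f|_r ,
\]
using the operator norms of multilinear maps. The Leibniz rule gives $\|fg\|_r\leq\|f\|_r\|g\|_r$, and the chain rule gives
\begin{equation}\label{eq:chain}
|h\circ f|_r\leq\sum_{k=1}^r\frac{\sup\|d^kh\|}{k!}\,|f|_r^k .
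\end{equation}
A \emph{reparametrization} is a $C^r$ map $\theta:I\to I$ with $|\theta|_r\leq1$. By \eqref{eq:chain}, $|f\circ\theta|_r\leq|f|_r$. In particular, compositions of reparametrizations are reparametrizations.

We use the following result of Yomdin and Gromov \cite{Yo,Gr}; see \cite{Bur} for a complete proof of the algebraic lemma behind it. Our choice of norm only affects the constant.

\begin{theorem}\label{thm:YG}
Given $r,l,d$ there is $C$ with the following property. If $F:I\to\R^d$ is $C^r$ and $\|d^rF\|\leq K$, where $K\geq1$, then $\{|F|\leq1\}$ is covered by the images of at most $CK^{l/r}$ reparametrizations $\theta$ with $|F\circ\theta|_r\leq1$.
\end{theorem}

The first consequence is the usual inductive step of Yomdin's theory.

\begin{lemma}\label{lem:step}
There is $C_r\geq1$, depending only on $r$ and $l$, with the following property. Let $\sigma:I\to\R^l$ satisfy $|\sigma|_r\leq\delta$. Let $f$ be an $\R^l$-valued map defined near the image of $\sigma$, with $\|Df\|\leq L$ for some $L\geq1$, and with $\delta^{k-1}\|d^kf\|\leq1$ for $2\leq k\leq r$. Then $\{|f\circ\sigma|\leq2\delta\}$ is covered by the images of at most $C_rL^{l/r}$ reparametrizations $\theta$ with $|f\circ\sigma\circ\theta|_r\leq\delta$.
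\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $|f\circ\sigma|_r\leq2L\delta$. Apply Theorem~\ref{thm:YG} to $f\circ\sigma/(2\delta)$ with $K=r!\,L$, and subdivide each cube into $2^l$ equal cubes.
\end{proof}

The second consequence handles many functions together. Treating them one after another would give a bound exponential in their number, which is too weak for Section~\ref{sec:tail}.

\begin{lemma}\label{lem:many}
Given $r,l$ and a threshold $B>0$ there is $C$ with the following property. Let $v_1,\dots,v_J:I\to\R$ satisfy $\|d^rv_i\|\leq1$. Then there are at most $CJ^l$ reparametrizations $\theta$, each with a labelling of the indices $1,\dots,J$ by $+$, $-$ and $0$, such that:
\begin{enumerate}
\item $\|v_i\circ\theta\|_r\leq C$ for each index $i$ labelled $0$;
\item every $u\in I$ lies in the image of some $\theta$ for which $\pm v_i(u)\geq B$ for all indices $i$ labelled $\pm$.
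\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i$ be the Taylor polynomial of $v_i$ at $0$ of degree $r-1$. Then $\|v_i-P_i\|_r\leq c$, where $c$ depends only on $r$ and $l$. A point $u$ defines a labelling: the index $i$ gets the label $\pm$ if $\pm P_i(u)\geq B+c$, and the label $0$ otherwise.

The number of sign conditions realized by $2J$ polynomials of degree less than $r$ in $l$ variables is at most a constant, depending on $r$ and $l$, times $J^l$ \cite{PR}. So at most $CJ^l$ labellings occur.

Fix one of them. The polynomials labelled $0$ span a space whose dimension $d$ is bounded in terms of $r$ and $l$. If $d=0$, take $\theta$ to be the identity. Otherwise choose among these polynomials a basis $P_{i_1},\dots,P_{i_d}$ whose determinant has maximal absolute value. By Cramer's rule, every polynomial labelled $0$ is a linear combination of the basis with coefficients in $[-1,1]$.

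Apply Theorem~\ref{thm:YG}, with $K=1$, to
\[
F=\frac{(P_{i_1},\dots,P_{i_d})}{(B+c)\sqrt d},
\]
and discard the reparametrizations whose images miss $\{|F|\leq1\}$. The remaining ones are bounded in number and cover all points with the given labelling. For each of them $\|F\circ\theta\|_r\leq2+\sqrt l$. This bounds $\|P_i\circ\theta\|_r$, and hence $\|v_i\circ\theta\|_r$, for every index labelled $0$.
\end{proof}

\end{document}
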